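\documentclass[11pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\Het}{H_{\text{\'et}}}

\begin{document}

\title{The character formula for Weil representations via Schur's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A formula of T.~and V.~Dokchitser recovers a semisimple Weil representation from traces of
Frobenius over the fields that kill its ramification. We give a short proof from first principles,
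by letting Frobenius act on the inertia-equivariant maps between two representations.
We also shorten the deduction of their uniform theorem for abelian varieties and curves over
$p$-adic fields.
\end{abstract}

\maketitle

The multiplicities in a representation of a finite group are found by averaging its character
against the irreducible ones. T.~and V.~Dokchitser \cite{DD3} showed how to decompose a Weil
representation by a similar average, taken over Frobenius elements of field extensions.
Their proof rests on their theory of character tables of cosets \cite{DD2}.
The purpose of this note is to derive the result directly from Schur's lemma.

Throughout, $K$ is a non-archimedean local field, of any characteristic.
For a finite separable extension $L$ of $K$, the symbols $\F_L$, $L^{nr}$, $I_L$ and $\Frob_L$
stand for its residue field, maximal unramified extension, absolute inertia group and an arithmetic
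Frobenius. Weil representations are continuous representations of the Weil group $W_K$ on
finite-dimensional complex vector spaces, as in \cite{Tat}. They are unramified if $I_K$ acts trivially.

The statement to be proved is \cite[Thm.~1]{DD3}:

\begin{theorem}
\label{main}
Let $F/K$ be finite Galois, with group $G$ and inertia subgroup $I$.
Choose representatives $\rho_i$ $(i\in\Lambda)$ for the irreducible representations of $G$ up to
twisting by unramified characters,\footnote{One may allow all unramified characters of $W_K$ here.
If such a character twists one irreducible representation of $G$ into another, it is trivial on
$\ker(W_K\to G)$.}
and put $m_i=\langle\Res_I\rho_i,\Res_I\rho_i\rangle$.
The following hold for every semisimple Weil representation $\rho$ factoring through $\Gal(F^{nr}/K)$.
\begin{itemize}
\item[(i)]
$\rho\cong\bigoplus_{i\in\Lambda}\rho_i\otimes\Psi_i$, with the $\Psi_i$ unramified.

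\item[(ii)]
For any such decomposition, any $i\in\Lambda$ and any $d\ge1$,
$$
  \tr\Psi_i(\Frob_K^{dm_i})=\frac1{|I|\,m_i}\sum_L\overline{\tr\rho_i(\Frob_L)}\,\tr\rho(\Frob_L).
$$
The sum is over the fields $K\subset L\subset F^{nr}$ that have ramification degree $|I|$ and
residue degree $dm_i$ over $K$.

\item[(iii)]
The numbers in {\rm(ii)} determine $\rho_i\otimes\Psi_i$ up to isomorphism.

\item[(iv)]
If $\dim\Psi_i\le N$, then exactly one multiset $\{\lambda_1,\dots,\lambda_n\}$ of non-zero complex
numbers, with $0\le n\le N$, satisfies
$$
  \lambda_1^d+\dots+\lambda_n^d=\tr\Psi_i(\Frob_K^{dm_i})\qquad(1\le d\le N).
$$
The eigenvalues of $\Psi_i(\Frob_K)$ are $m_i$th roots of $\lambda_1,\dots,\lambda_n$ respectively,
and replacing them by any other $m_i$th roots gives the same $\rho_i\otimes\Psi_i$.
\end{itemize}
\end{theorem}

The idea is that Frobenius acts on $\Hom_I(\rho_i,\rho)$, and an eigenvector is the same thing as
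an embedding of an unramified twist of $\rho_i$ in $\rho$. The existence of eigenvectors gives (i),
counting them explains $m_i$, and taking a trace gives (ii).

For completeness we include the main application, \cite[Thm.~2]{DD3}, in the stronger form proved
there. Fix a prime $\ell$ other than the residue characteristic $p$ of $K$.

\begin{theorem}
\label{ab}
Assume that $K$ has characteristic $0$, and fix integers $g\ge0$ and $c\ge1$.
One can find a finite Galois extension $K_g/K$ with the properties below, where $\cL$ is the set of
intermediate fields $L$ with $K_g/L$ unramified and $|\F_L|>c$.
\begin{itemize}
\item[(i)]
All abelian varieties $A/K$ of dimension $g$ are semistable over $K_g$.
\item[(ii)]
For such $A$, the numbers $\tr(\Frob_L\mid V^{I_L})$, $L\in\cL$, determine the Galois
representation $V=\Het^1(A_{\bar K},\Q_\ell)$.
\item[(iii)]
For smooth projective curves $X/K$ of genus $g\ge2$, the numbers $\#\bar\cX_L(\F_L)$, $L\in\cL$,
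determine $\Het^1(X_{\bar K},\Q_\ell)$, where $\bar\cX_L$ denotes the special fibre of the
minimal regular model over $L$.
\end{itemize}
\end{theorem}

\begin{remark}
That Frobenius traces determine $\rho$ goes back to Saito \cite[Lemma~1]{Sai}.
Explicit reconstructions are carried out in \cite{DD1} and, for superelliptic curves, in \cite{BDW}.

The proof of Theorem \ref{main} in \cite{DD3} reduces to the finite group $G$, using the
decomposition lemma of \cite{DD1}, and then quotes \cite[Cor.~9]{DD2}. That corollary is obtained
by expanding the indicator functions of cosets in characters of $G/I$, constructing an orthonormal
basis of class functions supported on single cosets, showing that the character table of a coset
is a square unitary matrix, and inverting it. A separate computation with induced characters
\cite[Lemma~5]{DD2} identifies $m_i$. The argument below needs none of these steps.
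(It does not recover the count of conjugacy classes that is the main subject of \cite{DD2}.)

Its two ingredients are classical in the theory of $L$-functions. Observation \eqref{schur}
underlies the standard formula for the local $L$-factor of a pair of irreducible Weil
representations, see e.g.\ \cite{Wed}, and Henniart \cite{Hen} uses such factors to identify
representations. Writing a trace on inertia invariants as an average over a Frobenius coset goes
back to Artin \cite{Art}. The point of this note is that they suffice for all of Theorem~\ref{main}.

Our deduction of Theorem \ref{ab} follows \cite{DD3} in its use of Krasner's finiteness theorem,
of weights, and of point counts modulo $|\F_L|$. The one real change is that a Vandermonde
determinant replaces the descent from an auxiliary extension of large prime degree.
\end{remark}

\section*{Proof of Theorem \ref{main}}

Let $W$ and $\phi$ be the images of $W_K$ and $\Frob_K$ in $\Gal(F^{nr}/K)$.
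Restriction to $F$ maps $W$ onto $G$ and identifies $\Gal(F^{nr}/K^{nr})$ with $I$.
The quotient $W/I$ is infinite cyclic, generated by $\phi$. For $z\in\C^\times$ let $\chi_z$ be its
character with $\chi_z(\phi)=z$.

Given representations $\sigma,\tau$ of $W$, let $W$ act on $\Hom_\C(\sigma,\tau)$ by
$w\cdot f=\tau(w)f\sigma(w)^{-1}$. Since $I$ is normal, $\phi$ acts on the space of invariants
$\Hom_I(\sigma,\tau)$. The equation $\phi\cdot f=zf$ reads $\tau(\phi)\circ f=f\circ z\sigma(\phi)$,
so
\begin{equation}
\label{schur}
  \text{the $z$-eigenspace of $\phi$ on $\Hom_I(\sigma,\tau)$ is $\Hom_W(\sigma\otimes\chi_z,\tau)$.}
\end{equation}
When $\sigma$ and $\tau$ are irreducible, Schur's lemma says that this is a line if
$\sigma\otimes\chi_z\cong\tau$, and is zero otherwise.

\smallskip
(i) Let $\tau$ be an irreducible summand of $\rho$. Every irreducible representation of $I$ occurs
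in the regular representation of $G$, and hence in some $\rho_i$. So $\Hom_I(\rho_i,\tau)\ne0$ for
some $i$. This space contains an eigenvector of $\phi$, and \eqref{schur} gives
$\tau\cong\rho_i\otimes\chi_z$ for some~$z$. Now group the summands according to $i$.

\smallskip
(ii) On $\Hom_I(\rho_i,\rho_j)$ the operator $\phi$ has finite order, so it is diagonalisable.
By \eqref{schur},
$$
  \dim\Hom_I(\rho_i,\rho_j)=\#\{z\in\C^\times:\rho_i\otimes\chi_z\cong\rho_j\}.
$$
For $j\ne i$ the set on the right is empty. For $j=i$ it is a subgroup of $\C^\times$ of order
$\dim\End_I(\rho_i)=m_i$, so
\begin{equation}
\label{twist}
  \rho_i\otimes\chi_z\cong\rho_i\iff z^{m_i}=1.
\end{equation}
These $z$ are the eigenvalues of $\phi$ on $\End_I(\rho_i)$, so $\phi^{m_i}$ acts there as the identity.
As $I$ acts trivially on each $\Psi_j$, we have isomorphisms of representations of $W$
$$
  \Hom_I(\rho_i,\rho)\>\cong\>\bigoplus_j\Hom_I(\rho_i,\rho_j)\otimes\Psi_j
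  \>\cong\>\End_I(\rho_i)\otimes\Psi_i.
$$
Put $r=dm_i$ and take the trace of $\phi^r$. Since $\frac1{|I|}\sum_{h\in I}h$ projects
$\Hom_\C(\rho_i,\rho)$ onto $\Hom_I(\rho_i,\rho)$, we get
$$
  m_i\tr\Psi_i(\phi^r)=\tr\bigl(\phi^r\bigm|\Hom_I(\rho_i,\rho)\bigr)
  =\frac1{|I|}\sum_{w\in\phi^rI}\overline{\tr\rho_i(w)}\,\tr\rho(w).
$$

This is the required formula, because $L\mapsto\Frob_L$ is a bijection from the fields in (ii)
onto $\phi^rI$, as noted in \cite{DD3}. To check this, consider the restriction map
$v\colon\Gal(F^{nr}/K)\to\Gal(K^{nr}/K)=\hat\Z$, which has kernel $I$ and sends $\phi$ to $1$.
The fixed field $L$ of a closed subgroup $H$ has ramification degree $(I:H\cap I)$ and residue degree
$(\hat\Z:v(H))$. So it occurs in (ii) exactly when $v$ maps $H$ isomorphically onto $r\hat\Z$.
In that case $H$ meets $v^{-1}(r)=\phi^rI$ in the single element $\Frob_L$, which generates it
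topologically. Conversely, every $w\in\phi^rI$ topologically generates such an $H$, since
$v(w^a)=ra$ for $a\in\hat\Z$ and $\hat\Z$ is torsion-free.

\smallskip
(iii), (iv) Let $\alpha_1,\dots,\alpha_n$ be the eigenvalues of $\Psi_i(\phi)$, with multiplicity.
Then $\lambda_k=\alpha_k^{m_i}$ solves the equations in (iv). There is no other solution: pad a
solution with zeros to length $N$, and recall that by Newton's identities a multiset of $N$ complex
numbers is determined by its first $N$ power sums.

Being a summand of $\rho$, the representation $\rho_i\otimes\Psi_i$ is semisimple. It is therefore
the direct sum of its composition factors $\rho_i\otimes\chi_{\alpha_k}$. By \eqref{twist}, the $k$th
factor depends only on $\alpha_k^{m_i}=\lambda_k$. This proves (iv), and (iii) follows on taking $N$
large.
\hfill$\square$

\section*{Proof of Theorem \ref{ab}}

Fix an embedding $\Q_\ell\hookrightarrow\C$. We use three standard facts about an abelian variety
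$A/K$ and $V=\Het^1(A_{\bar K},\Q_\ell)$. In them, $L/K$ is any finite extension.
\begin{itemize}
\item[(a)]
$A/L$ is semistable if and only if $I_L$ acts unipotently on $V$. This holds whenever
$L\supset K(A[s])$ for some $s\ge3$ prime to $p$ \cite[IX, 3.5, 4.7]{SGA7}.

\item[(b)]
The complex Weil--Deligne representation attached to $V$, which determines $V$ \cite[\S4.2]{Tat},
has the form $U_1\oplus(U_2\otimes\mathrm{Sp}_2)$. Here $U_1$ and $U_2$ are semisimple Weil
representations on which the eigenvalues of $\Frob_K^{-1}$ have absolute value $|\F_K|^{1/2}$ and $1$,
respectively. The kernel of monodromy is $U=U_1\oplus U_2$, and it equals $V^{I_L}\otimes\C$ when
$A/L$ is semistable \cite[IX]{SGA7}.

\item[(c)]
If $A$ is the Jacobian of a curve $X$ of genus at least $2$, then
$V\cong\Het^1(X_{\bar K},\Q_\ell)$. If moreover $A/L$ is semistable, then so is $\bar\cX_L$
\cite[Thms.~1.2, 2.4]{DM}, and its first cohomology is $V^{I_L}$ \cite[Thm.~B.1]{Dok}.
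The Lefschetz trace formula then reads
$$
  \#\bar\cX_L(\F_L)=1-t_L+b_L|\F_L|,\qquad t_L=\tr(\Frob_L^{-1}\mid V^{I_L}),
$$
where $b_L$ is the number of geometric components fixed by Frobenius.
\end{itemize}
In (b), the absolute values separate $U_1$ from $U_2$ inside $U$. Hence $U$ determines $V$.

\smallskip
(i) Increasing $c$ strengthens the theorem, so assume $c\ge16g^2$. Fix $s$ as in (a), and let $F$ be
the compositum of all extensions of $K$ of degree at most $|\GL_{2g}(\Z/s\Z)|$. In characteristic $0$
these are finite in number \cite{Kr}, so $F/K$ is finite Galois. By (a), every $A$ of dimension $g$
is semistable over $F$. Let $K_g$ be a finite unramified extension of $F$ that contains the finitely
many fields occurring in Theorem \ref{main}(ii) for $i\in\Lambda$ and $c<d\le c+4g$.
It is Galois over $K$ and satisfies (i). The fields just listed lie in $\cL$, as they have
$F^{nr}/L$ unramified and $|\F_L|\ge2^d>c$.

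\smallskip
(ii) Suppose that $\rho$ and $\rho'$ are as in Theorem \ref{main}, have dimension at most $2g$, and
have the same trace at $\Frob_L$ for all $L\in\cL$. We claim that $\rho\cong\rho'$.
Fix $i$, and let $a_\lambda$ be the multiplicity of $\lambda\in\C^\times$ as an eigenvalue of
$\Psi_i(\phi^{m_i})$, minus the corresponding multiplicity for $\rho'$.
At most $4g$ of the $a_\lambda$ are non-zero, and Theorem \ref{main}(ii) gives
$$
  \sum_\lambda a_\lambda\lambda^d=0\qquad(c<d\le c+4g).
$$
By Vandermonde's determinant they all vanish, and the claim follows from Theorem \ref{main}(iv).

Every $L\in\cL$ has $I_L=I_F$. So the claim applies to $U=V^{I_F}\otimes\C$, and the given traces
determine $U$, and with it $V$.

\smallskip
(iii) Let $L\in\cL$ and $q=|\F_L|$. The Jacobian of $X$ is semistable over $L$, by (a) and $I_L=I_F$.
By (c), $t_L$ is an integer congruent to $1-\#\bar\cX_L(\F_L)$ modulo $q$.
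By (b), $|t_L|\le2g\sqrt q<q/2$. So the point count determines $t_L$, which is the trace of $\Frob_L$
on the dual $U^*$. Now apply the claim to $U^*$.
\hfill$\square$

\section*{An example}

Here is a case in which the action of $\phi$ can be seen by hand.
Take $K=\Q_5$ and $F=\Q_5(\zeta,\sqrt[3]5)$, with $\zeta$ a primitive cube root of unity, so that
$G=S_3$ and $I=C_3$. As representatives we may take the trivial representation $\rho_1$ and the
two-dimensional irreducible $\rho_2$. In a basis of eigenvectors for $I$, the algebra
$\End_I(\rho_2)$ consists of the diagonal matrices, and $\phi$ exchanges their two entries.
So $m_2=2$, and the eigenvalues $\pm1$ of $\phi$ are the two self-twists in \eqref{twist}.

Let $\rho=T_\ell E\otimes\C$ for the elliptic curve $E\colon y^2=x^3+25$.
For $i=2$ and $d=1$, the fields in Theorem \ref{main}(ii) are
$$
  L_j=\Q_5\bigl(\zeta,\sqrt[3]{5\zeta^j}\bigr),\qquad j=0,1,2.
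$$
The image of $\Frob_{L_j}$ in $G$ is trivial for $j=0$ and has order $3$ otherwise.
Over $L_j$ the curve becomes $y^2=x^3+\zeta^j$, which has good reduction. It has $36$, $21$ and $21$
points over $\F_{25}$ respectively, so the Frobenius traces are $-10$, $5$ and $5$. Hence
$$
  \tr\Psi_2(\phi^2)=\tfrac1{3\cdot2}\bigl(2\cdot(-10)-5-5\bigr)=-5.
$$
As $\dim\rho=2$, we conclude that $\rho\cong\rho_2\otimes\chi_{\sqrt{-5}}$, for either square root.
The two square roots are the eigenvalues of $\phi$ on $\Hom_I(\rho_2,\rho)$.

\end{document}
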